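# Scheduling with Costly Predictions and the Price of Ignoring the Queue

Claude

*Autonomous unpublished manuscript*

## Abstract

Predicting a job's service time costs money or server time. A scheduler must therefore choose which jobs to predict, with which predictors, and when, and the best choice may depend on every job in the system. We solve this problem up to a universal constant for the M/G/1 queue, for every service distribution, every load, and every collection of predictors. Any policy can be replaced by one that spends no more on predictions and treats each job without looking at the others. The mean response time grows by a factor of at most 24 when predictions cost fees, and at most 100 when they also use the server. In heavy traffic with finite variance these factors fall to $\pi$ and $2\pi$, and a factor of 2 is unavoidable. For finitely described jobs, a linear program finds a policy within the same universal constants of optimal cost. The proof reduces the queue to a scheduling problem for a single job.

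## 1. Introduction

Mitzenmacher [1] derived the mean response time of queues that schedule by predicted service times, and showed that even weak predictions can help a great deal. He suggested using such formulae to weigh the delay a predictor saves against what it costs. Shahout and Mitzenmacher [2] made the cost explicit: a prediction either incurs a fee or occupies the server.

Once predictions have a price, obtaining them becomes part of scheduling. One can predict only some jobs, follow a cheap predictor with an expensive one, wait until a job has run for a while, or predict only when the queue is long. The survey [3] lists the analysis of such queue-dependent rules as an open question. Existing work analyzes particular policies [2], or finds regimes where predictions are cheap enough to match full information up to a constant [4]. As far as we know, no policy was known to be within a constant factor of optimal in general, even for one predictor with a fixed price.

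Our main result is that the state of the queue is worth only a constant factor. It suffices for each job to choose its predictions and its priority from its own history, with a priority that only worsens over time. We assume nothing about the accuracy of the predictors, and only that service times have finite mean.

The result follows from a reduction. Let $p(t)$ be the probability that the queue, started empty, is empty at time $t$. Up to constants, the queue behaves like a batch of jobs, all present at time zero, on a machine that can do a total of $1-p(t)$ work by time $t$. The batch problem is linear in the treatment of a single job, so it can be solved efficiently. It also gives lower bounds against all policies. As an application, we find the order of the optimal cost for the running example of [1] at every load, fee, and prediction time.

Our policies use the arrival rate and the joint distribution of service times and predictions. We do not address learning them.

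## 2. Related Work

When predictions are free and their distribution is known, the Gittins policy is optimal [5]. Without predictions, a simple policy with monotone priorities is a 5-approximation to Gittins [6]. Under moment conditions, a policy with no size information is within a factor $O(\log\frac1{1-\rho})$ of shortest remaining processing time (SRPT) at load $\rho$ [7]. Scully, Grosof, and Mitzenmacher [8] obtain constant factors against SRPT for free predictions with bounded multiplicative error.

The closest work on costly predictions is [2] and the paper of Liu, Lykouris, Shen, and Wierman [4]. The latter matches the heavy-traffic order of SRPT for a class of lognormal-or-lighter distributions. It assumes that errors are multiplicatively bounded and that the time per prediction shrinks as a power of $1-\rho$. In general SRPT is out of reach, so we compare with the best policy that pays the same prices. Section 5 shows that for exponential service times no policy can dispense with their power-law assumption.

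Optional predictions make each job a controlled process, for which index rules are generally not optimal [9]. Without arrivals, related problems include optional inspection [10] and scheduling with testing [11]. Sun, Argon, and Ziya [12] study triage in a queue with two hidden classes. Bergquist and Elmachtoub [13] compare static and dynamic pricing in queues.

We borrow the idea of projecting a policy onto one item and rounding a linear program from stochastic optimization [14]. Our lower bound is related to the classical extremal properties of last-come first-served [15]. The analysis of multilevel queues goes back to Schrage [16].

## 3. The Price of Ignoring the Queue

Jobs arrive as a Poisson process of rate $\lambda$ at a unit-speed server. Service times are independent copies of $S>0$. We write $\rho=\lambda\mathbf E[S]<1$ and $\eta=1-\rho$.

### 3.1 A Simple Example

Let $S$ be exponential with mean 1. For a fee, a predictor instantly reports whether an unstarted job is longer than $R$. If it is, we call the job *flagged*. The load $D$ of flagged jobs is $\lambda\mathbf E[S;S>R]$ times the fraction of jobs predicted, so a budget on fees is a bound on $D$. Suppose the budget allows $D\le K\eta$. We fix $K$ and $R$ and let $\eta\to0$.

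First suppose jobs are chosen for prediction independently. The jobs that are never flagged form an M/G/1 input of load $\rho-D$. By the Pollaczek–Khinchine formula, their mean work in the system is at least
$$\frac{1-o(1)}{(K+1)\eta}.$$
Given what the scheduler knows, each job present holds at most one unit of this work in expectation. Hence the same expression is a lower bound on the mean number of jobs, whatever the service order.

Now keep a first-come first-served main queue. Predict a job on reaching the server if that queue holds at least $b=\lceil1/(K\eta)\rceil$ jobs. Flagged jobs move to a second first-come first-served queue of lower preemptive priority.

Let $q_n$ be the probability that the main queue holds $n$ jobs. Below $b$ the job in service is unpredicted, so $q_n=\rho^nq_0$ for $n<b$. Also $q_0=\eta+D$. Since $\sum_{n<b}q_n\le1$, we get $D\le\eta/(\rho^{-b}-1)\le1/b$, which is within budget.

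The states below $b$ contribute at most $b/2$ to the mean length. Excursions to $b$ and above begin at rate $\rho q_{b-1}\le1/b$. Each is an M/G/1 busy period with an exponential first service and load at most $1-\mathbf E[S;S>R]$, so together they contribute $O(1)$. In the second queue all jobs but one hold at least $R$ work, and the mean total work is at most $1/\eta$. The mean number of jobs is therefore at most
$$\Big(\frac1{2K}+\frac1R\Big)\frac1\eta+O(1).$$
For $R\gg K\gg1$, watching the queue gains a factor approaching 2.

### 3.2 General Predictors

Each job has a hidden *record*, drawn independently from a fixed distribution. The record determines $S$, a label shown free on arrival, and the output, fee, and running time of every predictor that could be run on the job. These may be correlated arbitrarily. The available predictors may depend on the job's own history, so cascades of predictors and predictions made during service are allowed.

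A predictor with zero running time answers at once. Any other predictor uses the server, and may be abandoned. All work can be preempted or shared without loss. A job leaves after receiving $S$ units of service, and predictions do not count toward $S$. This includes both cost models of [2]. The model of [1] is the case of a free label and no other predictor.

A *policy* may use randomness and everything observed so far. We consider policies in equilibrium: the input and schedule are jointly stationary, future input is independent of the past, and the mean response time is finite. For a typical job, let $T$ be its response time, $F\ge0$ its total fee, and $Q$ the server time spent on its predictions. Let
$$\mathrm{OPT}=\inf\big(\mathbf E[T]+\mathbf E[F]\big),$$
where the infimum is over all policies.

A *strategy* is a randomized rule for handling one job alone. From that job's history it decides when to serve it and which predictors to run, until the job is finished.

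**Definition 1.** In a *multilevel policy*, every job follows an independent copy of one strategy. The strategy also assigns the job a level in $\{1,2,\dots\}$, which never decreases. The server gives preemptive priority to the lowest level, breaking ties by arrival time.

SRPT minimizes the number of jobs on every sample path [17], and its mean response time is at least $\frac1\lambda\ln\frac1\eta$ [18]. Hence every policy satisfies
$$\mathbf E[T]\ge B:=\frac1\lambda\ln\frac1\eta. \tag{1}$$

**Theorem 2.** For every policy there is a multilevel policy whose mean fee and mean prediction time are no larger, and whose mean response time is larger by a factor of at most
$$\min\Big\{24,\ \pi+O\big((B/\mathbf E[T])^{1/3}\big)\Big\}\quad\text{if }Q=0,$$
$$\min\Big\{100,\ 2\pi+O\big((B/\mathbf E[T])^{1/3}\big)\Big\}\quad\text{in general.}$$
The implied constants are absolute. For a fixed distribution of $S$ with finite variance, $B/\mathbf E[T]\to0$ as $\rho\to1$, uniformly over predictors and policies.

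By Section 3.1, $\pi$ cannot be replaced by a number below 2.

We now describe the one-job problem. Let $A(t)$ be the total service time arriving in $(0,t]$. Let $p(t)$ be the probability that a work-conserving queue, started empty and running no predictors, is empty at time $t$. Takács's ballot formula [19] states that
$$p(t)=\Pr\big(A(s)\le s\text{ for all }s\le t\big)=\mathbf E\big[(1-A(t)/t)^+\big].$$
Thus $p$ decreases from 1 to $\eta$. Put
$$m(t)=p(t)-\eta,\qquad y(t)=t\,p(t)=\mathbf E[(t-A(t))^+].$$
The function $y$ is nondecreasing, because $t-A(t)$ is a submartingale. The mean work in this queue at time $u$ is $\rho u-\int_0^u(1-p)=\int_0^um$.

**Definition 3.** A *plan* runs a strategy on one job against a virtual clock. It may do any amount of work instantly, and may pause according to its history and random choices. Let $Y_t$ be the service given by virtual time $t$, and let $C=\inf\{t:Y_t=S\}$. The plan is *feasible* if
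$$\lambda\mathbf E[Y_t]\le1-p(t)\ \text{ for all }t>0,\qquad\lambda\mathbf E[Q]\le\eta.$$
Let $L$ be the infimum of $\mathbf E[C]+\mathbf E[F]$ over feasible plans.

The first constraint can also be written $\lambda\mathbf E[S-Y_t]\ge m(t)$. A good plan holds back this much work in as few jobs as possible.

**Theorem 4.** We have
$$\max\{L,B\}\le\mathrm{OPT}\le100\max\{L,B\},$$
with 24 in place of 100 if predictors use no server time. If a job is given as a finite acyclic decision process whose steps take zero or one unit of server time, then a policy meeting the upper bound can be computed in polynomial time.

## 4. Single Queue Analysis

### 4.1 From Policies to Plans

**Proposition 5.** For every policy there is a feasible plan with the same distribution of $(F,Q)$ and with $\mathbf E[C]\le\mathbf E[T]$.

*Proof.* Tag a typical job. Its *environment* consists of the system's past at its arrival, the other jobs' arrival times and records, and the policy's random choices. The environment is independent of the job's record. A strategy can therefore sample an environment, simulate the policy, and do to the real job whatever is done to the tagged one. This gives the right distribution of $(F,Q)$. The server is busy a fraction $\lambda\mathbf E[S+Q]\le1$ of the time, so $\lambda\mathbf E[Q]\le\eta$. It remains to choose how fast to run the simulation.

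Let $R(s)$ be the tagged job's remaining service time $s$ time units after it arrives. Define
$$d(s)=\lambda\mathbf E[R(s)],\qquad\nu(s)=\lambda\Pr(T>s).$$
Both are nonincreasing and vanish at $\infty$. The function $d$ is continuous with $d(0)=\rho$, and $\nu$ is right-continuous.

*Comparing $d$ with $m$.* By Campbell's formula, $\int_0^ud$ is the mean service still owed at time $u$ to jobs that arrived in $(0,u]$. No schedule leaves less of this than a work-conserving server devoted to serving those jobs. Hence
$$\int_0^ud(s)\,ds\ge\int_0^um(s)\,ds\qquad\text{for all }u\in[0,\infty].$$
For $a\ge0$, let $u=\inf\{s:m(s)\le a\}$. Since $m$ is nonincreasing,
$$\int_0^\infty(d-a)^+\ge\int_0^u(d-a)\ge\int_0^u(m-a)=\int_0^\infty(m-a)^+.$$
Every continuous, convex, nondecreasing $n$ on $[0,\rho]$ with $n(0)=0$ is a nonnegative mixture of the functions $z\mapsto(z-a)^+$. For all such $n$, therefore,
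$$\int_0^\infty n(m(t))\,dt\le\int_0^\infty n(d(s))\,ds. \tag{2}$$

*Choosing $n$.* For $z\in[0,\rho]$, let
$$\sigma(z)=\max\{s\in[0,\infty]:d(s)\ge z\},\qquad\gamma(z)=\nu(\sigma(z)).$$
The function $\sigma$ is nonincreasing and left-continuous. So $\gamma$ is nondecreasing and left-continuous, and hence lower semicontinuous. Also $\gamma(0)=0$ and $\gamma(d(s))\le\nu(s)$.

Let $n$ be the greatest convex minorant of $\gamma$. It meets the conditions for (2). The set $\Gamma=\{z:n(z)=\gamma(z)\}$ is closed and contains $0$ and $\rho$, and $n$ is affine across each gap of $\Gamma$.

Draw $U$ uniformly from $(0,1)$, independently of everything else. For $z\in\Gamma$, set $Z(z)=z$. For $z$ in a gap $(z^-,z^+)$, set $Z(z)=z^+$ if $U\le(z-z^-)/(z^+-z^-)$, and $Z(z)=z^-$ otherwise. Then $Z$ is nondecreasing, $\mathbf E[Z(z)]=z$, and $\mathbf E[\gamma(Z(z))]=n(z)$.

*The plan.* By virtual time $t$, advance the simulation to $s_t=\sigma(Z(m(t)))$ time units after the tagged arrival. The times $s_t$ are nondecreasing and depend only on $U$. The plan is feasible because
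$$\lambda\mathbf E[S-Y_t]=\mathbf E[d(s_t)]\ge\mathbf E[Z(m(t))]=m(t).$$
Moreover, $\lambda\Pr(C>t)\le\mathbf E[\nu(s_t)]=n(m(t))$. By (2),
$$\lambda\mathbf E[C]\le\int_0^\infty n(m(t))\,dt\le\int_0^\infty n(d(s))\,ds\le\int_0^\infty\nu(s)\,ds=\lambda\mathbf E[T].\qquad\blacksquare$$

### 4.2 From Plans to Policies

We will use virtual time as a job's level. Feasibility controls the load at each level, but delay also depends on second moments. The following inequality, proved in Appendix A, controls them and is the source of the constant $\pi$.

**Lemma 6.** For every $t>0$,
$$\lambda\,\mathbf E\Big[\frac{S^2}{\pi y(t)+S}\Big]\le2p(t).$$

We need two consequences. Fix $\varepsilon>0$. Since $x^2/(\pi y+x)$ increases in $x$,
$$\lambda\mathbf E\big[\min\{S,\varepsilon y(t)\}^2\big]\le2(\pi+\varepsilon)\,t\,p(t)^2. \tag{3}$$

Next let $\tau(x)=\sup\{t:\varepsilon y(t)\le x\}$ and $h(x)=\eta+\lambda\mathbf E[S;S\ge x]$. If $\varepsilon y(t)\le x$, Lemma 6 gives
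$$h(x)\le p(t)+2(1+\pi/\varepsilon)p(t).$$
Hence $t=y(t)/p(t)\le(3/\varepsilon+2\pi/\varepsilon^2)\,x/h(x)$. Ordering the load from the largest jobs down shows that
$$\lambda\mathbf E[S/h(S)]\le\int_0^\rho\frac{du}{\eta+u}=\ln\frac1\eta.$$
Therefore
$$\mathbf E[\tau(S)]\le\Big(\frac3\varepsilon+\frac{2\pi}{\varepsilon^2}\Big)B. \tag{4}$$

**Proposition 7.** Take a feasible plan with $\mathbf E[C]<\infty$, and let $\varepsilon,\delta>0$. There is a multilevel policy, with no larger mean fee or mean prediction time, whose response time $T'$ satisfies the following.

(a) If $Q=0$, then
$$\mathbf E[T']\le(\pi+2\varepsilon)\Big(\mathbf E[C]+\Big(\frac3\varepsilon+\frac{2\pi}{\varepsilon^2}\Big)B\Big)+\delta.$$

(b) If $\eta\le1/e$, then
$$\mathbf E[T']\le\Big(\pi+\frac{5\varepsilon}2\Big)\Big(2\mathbf E[C]+\Big(\frac{16}\varepsilon+\frac{8\pi}{\varepsilon^2}\Big)B\Big)+\delta.$$

*Proof.* We modify the plan in two ways.

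First, let $\alpha=\eta/(\eta+\lambda\mathbf E[Q])\in[\frac12,1]$. With probability $\alpha$ the job follows the plan. Otherwise it buys nothing and receives all its service at virtual time 0. The resulting prediction time $Q'$ satisfies $\lambda\mathbf E[Q']=(1-\alpha)\eta$.

Second, at virtual time $t$ we also pause as soon as the job's service reaches $\varepsilon y(t)$ or its prediction time reaches $\varepsilon y(t)/2$. This delays actions without changing them.

Since $y(t)\ge\eta t$, the job is finished at every virtual time after $C'$, where $C'$ is the maximum of $\tau(S)$, $2Q'/(\varepsilon\eta)$, and its completion time after the first modification. By (4),
$$\mathbf E[C']\le\alpha\mathbf E[C]+\Big(\frac3\varepsilon+\frac{2\pi}{\varepsilon^2}\Big)B+\frac{2(1-\alpha)}{\varepsilon\lambda}. \tag{5}$$

Let $X_t$ be all the server time used by virtual time $t$ in the modified plan, and let $\theta_t=1-\lambda\mathbf E[X_t]$. Then
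$$\theta_t\ge1-\alpha\lambda\mathbf E[Y_t]-(1-\alpha)\rho-(1-\alpha)\eta=\alpha\big(1-\lambda\mathbf E[Y_t]\big)\ge\alpha p(t). \tag{6}$$
The two caps give $X_t\le\frac32\varepsilon y(t)$ and
$$X_t^2\le\min\{S,\varepsilon y(t)\}^2+\tfrac52\varepsilon y(t)Q'.$$
By (3) and $\eta\le p(t)$,
$$\lambda\mathbf E[X_t^2]\le\Big(2(\pi+\varepsilon)+\tfrac52\varepsilon(1-\alpha)\Big)t\,p(t)^2. \tag{7}$$

Now let $t_i=i\Delta$ for a small $\Delta>0$. A job at level $i$ proceeds until the modified plan pauses at virtual time $t_i$, and then moves to level $i+1$. Levels that need no server time are passed instantly. This is a multilevel policy. Its total load is $1-\alpha\eta<1$, so it has an equilibrium.

Write $t=t_i$. The work to be done at levels up to $i$ evolves as an M/G/1 workload with service time $X_t$. An arriving job finds an average of $\lambda\mathbf E[X_t^2]/(2\theta_t)$ of this work, independently of its own record and random choices. If the job finishes at level $i$, it leaves no later than the end of the busy period started by that work and its own. Given its record and random choices, its mean response time is therefore at most
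$$\frac{\lambda\mathbf E[X_t^2]}{2\theta_t^2}+\frac{X_t}{\theta_t}\le\frac t{\alpha^2}\Big(\pi+\varepsilon+\tfrac54\varepsilon(1-\alpha)+\tfrac32\varepsilon\alpha\Big)\le\frac t{\alpha^2}\Big(\pi+\frac{5\varepsilon}2\Big). \tag{8}$$
If $Q=0$, then $\alpha=1$ and $X_t\le\varepsilon y(t)$, and the bound improves to $(\pi+2\varepsilon)t$.

The final level satisfies $t_i\le C'+\Delta$. Averaging over the job, using (5), and taking $\Delta$ small proves (a). For (b), we also use $\alpha\ge\frac12$ and $1/\lambda\le B$, which make the last term of (5) at most $B/\varepsilon$. $\blacksquare$

### 4.3 The Main Theorems

*Proof of Theorem 2.* Apply Proposition 5, Proposition 7, and (1). With $\varepsilon=4$, the two factors are
$$(\pi+8)\Big(\frac74+\frac\pi8\Big)<23.9\qquad\text{and}\qquad(\pi+10)\Big(6+\frac\pi2\Big)<99.5.$$
Taking $\varepsilon=(B/\mathbf E[T])^{1/3}\le1$ gives the bounds with $\pi$ and $2\pi$.

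This leaves the case where $\eta>1/e$ and $Q$ is not identically zero. Here preemptive last-come first-served without predictions has mean response time $\mathbf E[S]/\eta\le2B$. Applying the case $Q=0$ to that policy gives a multilevel policy with mean response time at most $48B$, which suffices.

For the last claim, fix the distribution of $S$ and let $\rho\ge\frac12$. Lemma 6 implies $\lambda t\,\mathbf E[\min\{S,1\}^2]\le2\pi y(t)^2+2y(t)$. So for some $c_0>0$ depending only on the distribution of $S$,
$$p(t)\ge c_0/\sqrt t\qquad(t\ge1). \tag{9}$$
For every feasible plan and every $x>0$,
$$m(t)\le\lambda x\Pr(C\ge t)+\lambda\mathbf E[(S-x)^+].$$
With finite variance, $\mathbf E[(S-x)^+]=o(1/x)$. Take $x=a\sqrt t$ for a fixed $a>0$. Then $\lambda\Pr(C\ge t)\ge c_0/(4at)$ whenever $t_0\le t\le c_0^2/(4\eta^2)$, where $t_0$ depends only on $a$ and the distribution of $S$. Integrating gives
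$$\lambda\mathbf E[C]\ge\frac{c_0}{2a}\ln\frac1\eta-O_a(1).$$
As $a$ is arbitrary, $\mathbf E[C]/B\to\infty$ uniformly over feasible plans. Proposition 5 transfers this to policies. $\blacksquare$

*Proof of Theorem 4.* The lower bound is Proposition 5 together with (1). For the upper bound, apply Proposition 7 with $\varepsilon=4$ to a nearly optimal plan, or use last-come first-served if $\eta>1/e$. Appendix B gives the algorithm. $\blacksquare$

### 4.4 Several Servers

Suppose $k$ servers of speed $1/k$ share the queue, and each job uses at most one server at a time. A multilevel policy now serves the $k$ jobs of highest priority.

**Corollary 8.** Theorem 2 holds for $k$ servers, with $O(k)$ in place of 24 and 100 and with the other implied constants depending on $k$. In particular, the heavy-traffic factors remain $\pi$ and $2\pi$.

*Proof.* One shared server can imitate $k$ servers, so Proposition 5 and (1) still apply. For Proposition 7 we use the comparison of [20].

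Let $x=\frac32\varepsilon y(t_i)$. The work at levels up to $i$ drains at rate 1 unless fewer than $k$ jobs hold it, in which case it is at most $(k-1)x$. It therefore exceeds its single-server counterpart by at most $(k-1)x$.

A job finishing at level $i$ is in service for at most $kx$ time. While it waits, every server is doing other work at levels up to $i$. Hence (8) holds with $(2k-1)x/\theta_t$ in place of $X_t/\theta_t$, and its final bound becomes $(\pi+3k\varepsilon)t/\alpha^2$. The rest of the proof is unchanged. $\blacksquare$

## 5. Results for Specific Distributions

### 5.1 Exponential Service Times

The running example of [1] has exponential service times with mean 1. Its *exponential predictor* returns an exponential random variable with mean $S$. We now put a price on each prediction.

**Theorem 9.** Let $S$ be exponential with mean 1, let $\rho\ge\frac12$, and suppose there are no free labels. Suppose each prediction takes server time $c$ and costs a fee $\phi$. Put
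$$\zeta=\max\{\eta,\ c,\ \phi\eta^2\},\qquad r=\ln(e+1/\zeta).$$
For any predictors, even perfect ones, $\mathrm{OPT}=\Omega(1/(\eta r))$. With the exponential predictor, $\mathrm{OPT}=O(1/(\eta r))$.

*Proof.* For the lower bound we may assume $\eta$ is small, since $\mathrm{OPT}\ge1$. Take a feasible plan, and let $q$ be the probability that it ever obtains a prediction. Then $\lambda qc\le\eta$ and $\mathbf E[F]\ge q\phi$. If $q\phi\ge1/\eta$ we are done. Otherwise $q/\eta\le2/\zeta$.

An unfinished job with no prediction has mean remaining service time 1. The remaining service time when the first prediction is obtained is exponential with mean 1. So for $x\ge1$,
$$m(t)\le\lambda\mathbf E[S-Y_t]\le\lambda x\Pr(C\ge t)+\lambda qe^{-x}.$$
Take $x=\ln(e+q/\eta)=O(r)$. By (9),
$$\lambda\mathbf E[C]\ge\frac1x\int_0^\infty(m(t)-\eta)^+dt=\Omega\Big(\frac1{\eta r}\Big).$$

For the upper bound we may assume $\zeta$ is small, since first-come first-served costs $1/\eta$. At virtual time 0, predict with probability $q=\eta/\sqrt\zeta\le\sqrt\eta$. The prediction load is at most $\eta\sqrt\zeta$, and the mean fee is at most $\sqrt\zeta/\eta=O(1/(\eta r))$.

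Let $x=\frac14\ln(1/\zeta)$, and flag the job if its prediction exceeds $x^2$. A predicted job is flagged with probability $\int_0^\infty e^{-s-x^2/s}ds\ge e^{-2x}$. It is both flagged and shorter than $x/3$ with probability at most $e^{-3x}$. Thus flagged jobs have mean service time at least $x/4$, and their load is $D\ge\lambda\eta x/4$. The other jobs have mean service time at least $\frac12$.

At virtual time $t$, hold back jobs carrying load exactly $m(t)$ and finish the rest. Release unflagged jobs first, in random order within each class. Then
$$\lambda\Pr(C>t)\le2(m(t)-D)^++4m(t)/x.$$
We have $m(t)\le\mathbf E[(\rho t-A(t))^+]/t\le\sqrt{2/t}$ and $\int_0^\infty m=\rho/\eta$. Hence $\mathbf E[C]=O(1/(\eta r))$. Since $B$ satisfies the same bound, Theorem 4 completes the proof. $\blacksquare$

SRPT has mean response time $\Theta(1/(\eta\ln\frac1\eta))$ here [21]. That order is attainable in heavy traffic exactly when $c\le\eta^{\Omega(1)}$ and $\phi\le\eta^{-2+\Omega(1)}$. Very large fees are therefore affordable. In contrast, any fixed positive server time per prediction limits every policy to a constant-factor gain over first-come first-served.

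### 5.2 Two Service Times

Without prediction time and with finite variance, Section 4 gives $L\le\mathrm{OPT}\le(\pi+o(1))L$ in heavy traffic. We show that the leading constant $\pi$ in Proposition 7(a) cannot be improved.

We use the mean central limit theorem [22], applied to $A(t)$ as a sum of small independent increments. If $S\le R$, then replacing $A(t)$ by a normal variable with the same mean and variance changes the expectation of any 1-Lipschitz function by at most $\mathbf E[S^3]/\mathbf E[S^2]\le R$.

Let service times be known and equal to 1 or $R$, with the long jobs carrying load $K\eta$. Fix $K$ and $R$ and let $\eta\to0$. Counting the work of short jobs gives
$$\lambda\,\mathrm{OPT}\ge\frac{1-o(1)}{2(K+1)\eta}.$$
The plan that releases long jobs last has $\lambda\Pr(C>t)\le(m(t)-K\eta)^++m(t)/R$. Here $m(t)\le(1+o(1))/\sqrt{2\pi t}+R/t$ and $\int_0^\infty m=(1+o(1))/(2\eta)$. Hence
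$$\lambda L\le(1+o(1))\Big(\frac1{2\pi K}+\frac1{2R}\Big)\frac1\eta.$$
For $R\gg K\gg1$ the ratio of the two bounds approaches $\pi$, while $B$ is negligible.

## 6. Conclusion

In the M/G/1 queue, buying predictions and scheduling with them reduces, up to a universal constant, to a linear problem about one job. The reduction also says what a predictor should be good at: for each $t$, it should locate load $m(t)$ in as few jobs as possible.

We have not found the exact price of ignoring the queue. With fees only and finite variance, its worst heavy-traffic value lies between 2 and $\pi$. Our lower bound also relies on predictions leaving service times unchanged. Decisions that alter the work itself, such as restarting a job or choosing which model answers a query, need a different argument.

## Appendix A. Proof of Lemma 6

Define the strictly increasing function
$$f(\mu)=\frac1\pi\int_0^\infty\frac{1-e^{-\mu(1-\cos u)}}{u^2}\,du.$$
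We first show that
$$f(2\pi v^2+2v)\ge v\qquad(v\ge0). \tag{10}$$
Differentiate $f$, and fold the integral using $\sum_{j\in\mathbb Z}(u+2\pi j)^{-2}=1/(2(1-\cos u))$. This gives
$$f'(\mu)=\frac1{2\pi}\int_0^\pi e^{-\mu(1-\cos u)}du\ge\frac J2,\qquad J=\int_0^1e^{-aw^2}dw,\quad a=\frac{\pi^2\mu}2.$$

If $a\le1$, Jensen's inequality gives $J^2\ge e^{-2a/3}\ge1/(1+a)$. If $a\ge1$, integrating over a quarter disc gives $J^2\ge\frac\pi{4a}(1-e^{-a})$, and we have $e^a\ge1+4a/\pi$. In both cases
$$J^2\ge\frac1{1+4a/\pi}=\frac1{1+2\pi\mu}.$$
Integrating in $\mu$ yields $f(\mu)\ge(\sqrt{1+2\pi\mu}-1)/(2\pi)$, which is (10).

Now fix $t$, and write $y=y(t)>0$ and $G=\rho t-A(t)$. The variable $G$ has mean zero. Its characteristic function has modulus $e^{-g(u)}$, where $g(u)=\lambda t\,\mathbf E[1-\cos uS]$. From the identity $|x|=\frac2\pi\int_0^\infty(1-\cos ux)u^{-2}du$, we get
$$y\ge\mathbf E[G^+]=\tfrac12\mathbf E|G|\ge\frac1\pi\int_0^\infty\frac{1-e^{-g(u)}}{u^2}\,du.$$

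Let $\mu_S=2\pi(y/S)^2+2y/S$ and $\kappa=\lambda t\,\mathbf E[1/\mu_S]$. The lemma says exactly that $\kappa\le1$. Note that $\kappa$ is finite, since $1/\mu_S\le S/(2y)$.

Let $\mathbf E^*$ denote expectation with the distribution of $S$ reweighted in proportion to $1/\mu_S$. Then $g(u)=\mathbf E^*[\kappa\mu_S(1-\cos uS)]$. By concavity of $1-e^{-x}$ and a change of variable in $u$,
$$y\ge\mathbf E^*[S\,f(\kappa\mu_S)].$$
By (10), $Sf(\mu_S)\ge y$. If $\kappa>1$, the right side would be strictly larger than $y$, a contradiction. $\blacksquare$

## Appendix B. Derivation of the Linear Program

The input consists of $\lambda$ and a finite acyclic Markov decision process describing one job, with rational data. Each action is a unit of service, a unit of prediction work, or an instantaneous step, and has a fee. Let $N$ be the input length. Then $S$ is an integer in $[1,N]$, $Q\le N$, $B\ge1$, and $\log(1/\eta)$ is polynomial in $N$. If $\eta>1/e$ we output preemptive last-come first-served, so assume $\eta\le1/e$.

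Fix a small absolute constant $\delta>0$. Let $t_i=\delta(1+\delta)^{i-1}$ for $1\le i\le I$, where $I$ is the least index with $t_I\ge N/(\delta\eta)^2$. Since $\operatorname{Var}A(t)\le Nt$, we have $p(t)\le\eta+\sqrt{N/t}$. Hence $p(t_I)\le(1+\delta)\eta$.

We first compute numbers $\hat p_i\in[p(t_i)/(1+\delta),\,p(t_i)]$. For $t=O(N^2/\delta^2)$, we evaluate $\mathbf E[(t-A(t))^+]$ by convolution. For larger $t$, the normal approximation of Section 5.2 has error at most $N$, while its value is $\Omega(\sqrt t)$. This gives the required accuracy in polynomial time.

Take $I$ copies of the decision process, one per level. At each nonterminal state, add a free action that moves from copy $i<I$ to copy $i+1$. The variables of the linear program are the expected numbers of times each action is taken in each state of each copy. The constraints are:

- nonnegativity and flow conservation, with the job starting in copy 1;
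- for each $i<I$, $\lambda$ times the expected service in copies $1,\dots,i$ is at most $1-\hat p_i$;
- $\lambda$ times the expected prediction time is at most $\eta$.

The objective is the expected fee plus $\sum_it_i\Pr(\text{the job finishes in copy }i)$. The program has polynomial size.

A feasible plan gives a solution. Place its actions at virtual times up to $t_1$ in copy 1, those in $(t_{i-1},t_i]$ in copy $i$, and all those after $t_{I-1}$ in copy $I$. The optimum is therefore at most $(1+\delta)L+\delta$.

Conversely, a solution gives a plan. In each state, choose actions in proportion to their variables, and run copy $i$ at virtual time $t_i$. This plan has $\mathbf E[C]+\mathbf E[F]$ equal to the objective. It satisfies $\lambda\mathbf E[Q]\le\eta$ and $1-\lambda\mathbf E[Y_t]\ge p(t)/(1+\delta)$ for all $t$.

Apply the construction of Proposition 7 with $\varepsilon=4$, using the levels $t_i$ and replacing $y(t_i)$ by $\max_{j\le i}t_j\hat p_j$. The caps exceed $N$ at level $I$, so $I=O(\log(N/\eta))$ levels suffice. The weaker form of (6), the rounded caps, and the geometric grid change the bounds by a factor $1+O(\delta)$ and an additive $O(\delta B)$. The constants in Section 4.3 are below 23.9 and 99.5, so a small enough $\delta$ gives 24 and 100. $\blacksquare$
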